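# Wild coefficients and étale cohomology on an analytic curve

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. 1. The kernel and the indecomposable classes. 2. Two vanishing theorems. 3. Differentials, traces and norms. 4. A counterexample over every non-perfectoid field. 5. Example: curves over a $p$-adic field. 6. Torsors under tori.

## Introduction

This article decides whether the comparison theorem of Ducros [Du, Th. 6.4], between an algebraic curve and its Berkovich analytification, survives when the order of the coefficients is divisible by the residue characteristic. In mixed characteristic, it does so exactly when the ground field is perfectoid.

**The objects studied.** Let $k$ be a complete non-archimedean field of residue characteristic $p$, and let $\mathcal X$ be a smooth $k$-curve. Let $M$ be a finite Galois module over $k$, killed by an integer $n$ invertible in $k$. For a scheme or an analytic space $Z$, write $\pi$ for the projection from its étale site to its topological space $|Z|$. The map
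$$H^0(|\mathcal X|,R^{q+1}\pi_*M)\to H^0(|\mathcal X^{an}|,R^{q+1}\pi_*M)$$
is surjective, and we denote its kernel by $\operatorname{Ker}^q(\mathcal X,M)$. This group is also the cokernel of the injection $H^1(|\mathcal X|,R^q\pi_*M)\to H^1(|\mathcal X^{an}|,R^q\pi_*M)$.

For a field $K\supset k$, a class in $H^q(K,M)$ is *decomposable* if it is a sum of terms $\operatorname{Cor}_{L/K}((a)\cup\beta)$. Here $L/K$ is finite separable, $(a)$ is the Kummer class of some $a\in L^\times$, and $\beta\in H^{q-1}(L,M(-1))$. We write $I^q(K,M)$ for the quotient of $H^q(K,M)$ by the decomposable classes.

**The results of [Du].** For *$n$ prime to $p$*, Ducros proves:

- (i) if $\mathcal X$ has potentially good reduction, then $\operatorname{Ker}^q(\mathcal X,M)=0$ for all $q$;
- (ii) if $I^q(L,M)=0$ for all finite separable $L/k$, then $\operatorname{Ker}^q(\mathcal X,M)=0$.

He also shows that the kernel for a Tate curve is $I^q(k,M)$.

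**Later work.** The vanishing of $\operatorname{Ker}^q$ is a local-global principle for the function field. For discretely valued $k$ and $M=\mu_n^{\otimes q}$, such principles were proved by Harbater, Hartmann and Krashen [HHK] when $p\nmid n$, and by Sakagaito [Sa] for semistable curves when $n$ is a power of $p$. Mehmeti [Me] extended patching to arbitrary complete fields. For tori, the paper [CT+] expresses the patching obstruction through R-equivalence. It proves vanishing when the torus is defined over the valuation ring and the reduction graph is a monotonic tree. These vanishing results do not cover general wildly ramified modules of $p$-power order.

### The results of this article

In equal characteristic, [Du] already covers every $n$ invertible in $k$. **From now on $k$ has characteristic $0$ and residue characteristic $p>0$.** Recall that $k$ is *perfectoid* if its valuation is not discrete and Frobenius is surjective on $k^\circ/p$. Fix an elliptic curve $\mathcal E$ over $\mathbb Z_p$ with supersingular reduction, and put $E=\mathcal E_k$.

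**Theorem A.** *The following are equivalent.*

- *(a) The field $k$ is perfectoid.*
- *(b) $\operatorname{Ker}^q(\mathcal X,M)=0$ for every smooth $k$-curve $\mathcal X$, every finite $p$-primary $M$ and every $q\ge1$.*
- *(c) Assertions (i) and (ii) hold for every finite Galois module $M$, whatever its order.*
- *(d) $\operatorname{Ker}^1(E,M)=0$ for every finite $p$-primary $M$.*

**Theorem B.** *Suppose that $k$ is discretely valued with perfect residue field.*

1. *$\operatorname{Ker}^q(\mathcal X,M)=0$ for every smooth $k$-curve $\mathcal X$, every finite $p$-primary $M$ and every $q\ge2$.*
2. *Let $k$ be finite over $\mathbb Q_p$. For every smooth projective geometrically connected $\mathcal X$ of positive genus, there is a finite $p$-primary $M$ with $\operatorname{Ker}^1(\mathcal X,M)\neq0$.*
3. *If the residue field is algebraically closed, assertion (ii) fails for $q=1$ and some $p$-primary $M$.*

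**Comments.** Over a perfectoid field, the $p$-part of the comparison theorem needs neither hypothesis (i) nor hypothesis (ii) once $q\geq1$. Over any other field, (i) is false for $p$-primary modules.

Over a $p$-adic field, Theorem B and [Du, Cor. 6.8] give vanishing for all curves and all finite modules when $q\ge2$. In degree $1$ every curve of positive genus gives a counterexample.

We do not determine the individual degrees $q\geq2$ over non-perfectoid fields other than those of Theorem B. For those fields we have only the following formula.

**Theorem C.** *Let $X$ be the analytification of the smooth compactification of $\mathcal X$. For every finite $M$ and every $q$, the sheaf $R^q\pi_*M$ on $|X|$ has a quotient $\mathcal I^q$ with stalks $I^q(\mathcal H(x),M)$, and*
$$\operatorname{Ker}^q(\mathcal X,M)\simeq H^1(|X|,\mathcal I^q).$$

### The approach

**The formula.** Theorem C is an analogue in all degrees of [CT+, Th. 3.1]. Its proof takes from [Du, 5.3.2] the idea of applying GAGA to line bundles. We apply it on arbitrary finite covers of the curve, so we never need the cohomology of discs and annuli.

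**The vanishing.** In the critical degree we show that $\mathcal I^q$ has finite support. The input is the acyclicity of principal units over deeply ramified fields, in the manner of Tate [Ta] and Coates–Greenberg [CG].

**The counterexample.** Using the exponential, we lift the Chern class of a point $P\in E$ close to the origin to a locally trivial class with coefficients in a module of rank three. If the lift were generically trivial, $P$ would be congruent to a sum of norms from very ramified extensions. Supersingularity forbids this.

That norms on supersingular formal groups are small goes back to Hazewinkel [Ha]. Universal norms were used to characterize deeply ramified algebraic extensions of $\mathbb Q_p$ in [CG]; see also [Po].

### Conventions

We fix an algebraic closure $\bar k$ of $k$. For a valued field $K$, we write $K^\circ$ for its valuation ring and $K^{\circ\circ}$ for the maximal ideal. We write $G_K$ for its absolute Galois group and $K^{nr}$ for its maximal unramified extension.

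An algebraic extension $K$ of $k$ is *deeply ramified* if its completion is perfectoid. This property passes to algebraic extensions. It implies $\operatorname{cd}_pK\le1$, and $\operatorname{Tr}(L^\circ)\supset K^{\circ\circ}$ for every finite $L/K$ ([GR, §6.6], [Sc, §3]).

## 1. The kernel and the indecomposable classes

We may assume $\mathcal X$ connected. Let $F$ be its function field, $\overline{\mathcal X}$ its smooth compactification, and $X=\overline{\mathcal X}^{an}$.

**(1.1) Reminders.** Algebraic and analytic étale cohomology with coefficients in $M$ agree, even when $p\mid n$ [Be2]. The stalk of $R^q\pi_*M$ at $x\in X$ is $H^q(\mathcal H(x),M)$ [Be1, 4.2.4]. For $Z=\mathcal X$ or $\mathcal X^{an}$, the space $|Z|$ has dimension one, so there is an exact sequence
$$0\to H^1(|Z|,R^q\pi_*M)\to H^{q+1}(Z,M)\to H^0(|Z|,R^{q+1}\pi_*M)\to0 .$$

Call $h\in H^{q+1}(\mathcal X,M)$ *locally trivial* if $h(x)=0$ for all $x\in\mathcal X^{an}$, and *generically trivial* if it vanishes over $F$. The latter is equivalent to Zariski-local triviality [CHK, §2]. Hence
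$$\operatorname{Ker}^q(\mathcal X,M)=\frac{\{\text{locally trivial classes}\}}{\{\text{generically trivial classes}\}}\ \subset\ H^{q+1}(F,M).$$
By purity, the generically trivial classes are the finite sums
$$\sum_z\operatorname{Cor}_{k(z)/k}\bigl(c_1(Q_z)\cup\beta_z\bigr),\qquad \beta_z\in H^{q-1}(k(z),M(-1)).\tag{1}$$
Here $z$ runs over closed points and $Q_z\in\mathcal X(k(z))$ is the tautological point.

For $k'/k$ finite, Shapiro's lemma gives $\operatorname{Ker}^q(\mathcal X_{k'},M')=\operatorname{Ker}^q(\mathcal X,\operatorname{Ind}M')$. So a counterexample over $k'$ yields one over $k$.

**(1.2)** Let $\mathcal W\subset\overline{\mathcal X}$ be a dense open subset, $g:\mathcal Y\to\mathcal W$ a finite étale map, and $\beta\in H^{q-1}(\mathcal Y,M(-1))$. The Kummer sequence, cup product with $\beta$ and the trace define a morphism $g_*\mathbb G_m\to M[q]$ in the derived category of étale sheaves on $\mathcal W^{an}$. It induces a map of sheaves on $|\mathcal W^{an}|$,
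$$\gamma_\beta:g_*\mathcal O^\times\to R^q\pi_*M,\qquad a\mapsto\operatorname{Cor}((a)\cup\beta).$$
By functoriality of the Leray spectral sequence, the composite
$$\operatorname{Pic}\mathcal Y^{an}=H^1(|\mathcal W^{an}|,g_*\mathcal O^\times)\xrightarrow{\gamma_\beta}H^1(|\mathcal W^{an}|,R^q\pi_*M)\to H^{q+1}(\mathcal W^{an},M)\tag{2}$$
is $\lambda\mapsto\pm\operatorname{Cor}(c_1(\lambda)\cup\beta)$.

**(1.3) Lemma.** $\operatorname{Ker}^q(\mathcal X,M)=\operatorname{Ker}^q(\overline{\mathcal X},M)$.

*Proof.* Let $h$ be a locally trivial class on $\mathcal X$, and let $z$ be a missing point with local parameter $t$. On a small punctured $k(z)$-disc around $z$ we have $h=h_0+(t)\cup h_1$. Here $h_0,h_1$ are defined over $k(z)$, and $h_1$ is the residue of $h$. Evaluating at a $k(z)$-point where $t$ is an $n$-th power gives $h_0=0$.

So $(t)\cup h_1$ vanishes at every point of a small annulus. The cocycle $t$ on that annulus defines $\mathcal O(\pm1)$ on $\mathbb P^1_{k(z)}$. By (2), applied to this projective line, $c_1(\mathcal O(1))\cup h_1=0$. The projective bundle formula gives $h_1=0$. Thus $h$ extends over $z$, with value $h_0=0$. $\square$

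Let $\mathcal D^q$ be the subsheaf of $R^q\pi_*M$ on $|X|$ generated by the images of all the $\gamma_\beta$. Let $\mathcal I^q$ be the quotient.

**(1.4) Lemma.** *The stalk $\mathcal D^q_x$ is the group of decomposable classes of $H^q(\mathcal H(x),M)$.*

*Proof.* The trace commutes with base change, so the stalk consists of decomposable classes. Conversely, consider $\operatorname{Cor}_{K/\mathcal H(x)}((a)\cup\beta)$.

If $x$ is rigid, $K$ is finite over $k$, and we take $\mathcal Y=\overline{\mathcal X}_K$. Otherwise, the algebraic closure of $F$ in $K$ is henselian and dense in $K$, so it has the same Galois cohomology as $K$. Hence $(a)$ and $\beta$ are defined over a finite extension of $F$ which is dense in $K$. Spread this extension out to a finite étale cover $\mathcal Y\to\mathcal W$ carrying $a$ and $\beta$.

In both cases there is $y\in\mathcal Y^{an}$ above $x$ with $\mathcal H(y)=K$. Apply $\gamma_\beta$ to the germ equal to $a$ at $y$ and to $1$ at the other points of the fibre. $\square$

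**(1.5) Proof of Theorem C.** By (1.3), assume $\mathcal X$ projective. On the compact one-dimensional space $|X|$, the functor $H^1$ is right exact and commutes with direct sums. It suffices to show that the image of $H^1(|X|,\mathcal D^q)$ in $H^{q+1}(X,M)$ is the group of generically trivial classes. It contains that group by (1) and (2).

Conversely, $\mathcal D^q$ is a quotient of a direct sum of sheaves $j_!g_*\mathcal O^\times$, where $j:\mathcal W^{an}\to X$ is the inclusion. So it is enough to consider the image $h$ under $\gamma_\beta$ of one element $\lambda\in H^1(|X|,j_!g_*\mathcal O^\times)$.

Let $\bar g:\overline{\mathcal Y}\to\mathcal X$ be the finite map of smooth projective curves extending $g$. Then $\lambda$ maps to $H^1(|X|,\bar g_*\mathcal O^\times)$, which is $\operatorname{Pic}\overline{\mathcal Y}$ by GAGA. This algebraic line bundle is trivial above some dense open $\mathcal W'\subset\mathcal W$. By (2), $h$ vanishes on $\mathcal W'^{an}$, and therefore on $\mathcal W'$. $\square$

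**(1.6) Degree zero.** *Assertions (i) and (ii) hold for $q=0$ and every finite $M$.* The hypothesis of (ii) forces $M=0$. For (i), the sheaf $\mathcal I^0=\pi_*M$ is a quotient, through trace maps, of a sum of direct images of $\mathbb Z/n$ from spaces $|X_L|$ with $L/k$ finite. Under potentially good reduction, $H^1(|X_L|,\mathbb Z/n)=0$ [Du, 6.1].

## 2. Two vanishing theorems

### Principal units

The following successive approximation is classical; compare [CG, §3].

**(2.1) Lemma.** *Let a finite group $G$ act by isometric automorphisms on an ultrametric normed ring $R$ which is a filtered union of complete $G$-stable subrings. Suppose that $R$ has elements of trace $1$ with norm arbitrarily close to $1$. Then $H^i(G,1+R^{\circ\circ})=0$ for $i\ge1$, where $R^{\circ\circ}=\{|\cdot|<1\}$.*

*Proof.* Let $1+z$ be a cocycle with $|z|\le\rho<1$. Choose $y$ of trace $1$ with $|y|^2\rho<1$. It gives a contracting homotopy $s$ of norm at most $|y|$ on additive cochains of positive degree.

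The additive coboundary of $z$ has norm at most $\rho^2$, so $|z-dsz|\le|y|\rho^2$. Dividing $1+z$ by the multiplicative coboundary of $1+sz$ therefore replaces $\rho$ by $|y|^2\rho^2$. Iterate, keeping the same $y$. The corrections converge in one complete subring. $\square$

### A lemma on corestrictions

**(2.2) Lemma.** *Let $\ell$ be a complete discretely valued field of mixed characteristic with perfect residue field, and let $n>1$ be a power of $p$. Let $L/\ell$ be a finite Galois extension with group $G$, containing $\mu_{4n}$. There is a tower $(\ell_j)$ of finite extensions of $\ell$, with deeply ramified union, such that*
$$H^1(\ell,N)=\operatorname{Cor}H^1(\ell_j,N)+\operatorname{Cor}H^1(L,N)$$
*for all $j$ and all finite $\mathbb Z/n[G]$-modules $N$.*

*Proof.* **(2.2.1) The tower.** Take $b$ prime to $p|G|$. Put $\ell_0=\ell(\varpi)$, where $\varpi^b$ is a uniformizer of $\ell$. Then $\ell_0\otimes_\ell L^{nr}$ is the field $L\ell_0^{nr}$.

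The uniformizers $\varpi(1+\varpi^i)$, with $0<i<b$ and $p\nmid i$, are distinct modulo $p$-th powers in $\ell_0^{nr}$. Indeed, if a principal unit $u$ is a $p$-th power, the valuation of $u-1$ is divisible by $p$ or is at least $b$. By Kummer theory, at most $p^{|G|}$ classes modulo $p$-th powers die in $L\ell_0^{nr}$. So for large $b$, one of these uniformizers, say $\varpi'$, is not a $p$-th power in $L\ell_0^{nr}$.

Since $\mu_4\subset L$, the polynomials $T^{p^j}-\varpi'$ are irreducible over that field. Put $\ell_j=\ell_0(\varpi'^{1/p^j})$, for a compatible choice of roots. The union is deeply ramified because the residue field is perfect. Each $L\otimes_\ell\ell_j$ is a field, totally ramified over $L$.

**(2.2.2) The corestrictions.** By Witt's theorem, $\operatorname{Br}L$ is identified with the group of unramified characters $\chi$ by $\chi\mapsto(\chi,\text{uniformizer})$, and likewise for $L\ell_j$. The norm of a uniformizer is a uniformizer. So corestriction $\operatorname{Br}(L\ell_j)\to\operatorname{Br}L$ is bijective.

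Let $N'$ be any finite $\mathbb Z/n[G]$-module. Since $\operatorname{cd}_p\ell\le2$, corestriction identifies $H^2(L,N')_G$ with $H^2(\ell,N')$, and likewise over $\ell_j$. Hence $\operatorname{Cor}:H^2(\ell_j,N')\to H^2(\ell,N')$ is bijective.

Now let $N'$ be the kernel of $N\otimes\mathbb Z[G]\to N$. Then
$$H^1(\ell,N)/\operatorname{Cor}H^1(L,N)=\ker\bigl(H^2(\ell,N')\to H^2(\ell,N\otimes\mathbb Z[G])\bigr).$$
The same holds over $\ell_j$, and corestriction identifies the two kernels. $\square$

### The stalks of $\mathcal I^q$

**(2.3) Theorem.** *Put $d=0$ if $k$ is perfectoid, and $d=1$ if $k$ is discretely valued with perfect residue field. In either case, $\operatorname{Ker}^q(\mathcal X,M)=0$ for all $\mathcal X$, all finite $p$-primary $M$ and all $q>d$.*

*Proof.* We have $\operatorname{cd}_pk\le d+1$, so $\operatorname{cd}_pF\le d+2$. This settles $q\ge d+2$.

Let $q=d+1$ and $N=M(-1)$. By [Du, 4.5 and 2.5], there is a finite set $\mathbf S\subset X$ with the following property. Over $\widehat{\bar k}$, the space $X\setminus\mathbf S$ becomes a disjoint union of open discs and annuli, and the Galois stabilizer of each of them fixes each of its ends. By Theorem C, it suffices to prove that $I^q(K,M)=0$ for $K=\mathcal H(x)$ and $x\notin\mathbf S$.

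**(2.3.1) Three Galois modules.** Let $\mathfrak c$ be the algebraic closure of $k$ in $K$, embedded in $\bar k$. The henselian field $K\bar k=K\otimes_{\mathfrak c}\bar k$ has completion $\mathcal H(\bar x)$, for a point $\bar x$ of $X_{\widehat{\bar k}}$ above $x$. Its cohomological dimension is at most $1$ by Tsen's theorem. Define discrete $G_{\mathfrak c}$-modules
$$V=(K\bar k)^\times/\bar k^\times,\qquad U=\bigl(1+(K\bar k)^{\circ\circ}\bigr)/\bigl(1+\bar k^{\circ\circ}\bigr),\qquad\Pi=V/U .$$
The groups $V$ and $U$ are torsion-free. The module $\Pi$ is a permutation module, as we see from the type of $\bar x$.

- For types (1) and (4), $\Pi=0$.
- For type (3), $\Pi$ is the quotient of the value groups, which is $\mathbb Z$ with trivial action.
- For type (2), $\Pi$ is the group of principal divisors on the residue curve $\mathbb P^1$. The branch leading from $\bar x$ to a chosen end is fixed by $G_{\mathfrak c}$ and gives a fixed point of this curve. So $\Pi$ is free on the other closed points.

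In the last two cases, $\bar x$ is given by a disc with centre in $\bar k$, so $\mathfrak c$ is finite over $k$.

**(2.3.2) The cohomology of $U$.** Let $\mathfrak c'\supset\mathfrak c$ be deeply ramified. Apply (2.1) to $R=L$ and to $R=KL$, for all finite Galois $L/\mathfrak c'$. This gives
$$H^i(\mathfrak c',U)=0\qquad(i\ge1).\tag{3}$$
The same vanishing follows for $U/p$. It then follows for $N'\otimes U$ with $N'$ finite and $p$-primary, by passing to a Sylow subgroup and filtering $N'$ with quotients $\mathbb Z/p$.

If $d=0$, the field $\mathfrak c$ is itself deeply ramified. If $d=1$, its compositum with the cyclotomic $\mathbb Z_p$-extension of $k$ is deeply ramified [Ta, §3.2]. By Hochschild–Serre, for every finite $\ell/\mathfrak c$,
$$H^{d+1}(\ell,N'\otimes U)=0 .\tag{4}$$

**(2.3.3) Reduction to $\Pi$.** Kummer theory gives $H^1(K\bar k,M)=N\otimes V$. Hochschild–Serre then gives an exact sequence
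$$H^q(\ell,M)\to H^q(K\ell,M)\to H^d(\ell,N\otimes V)\to H^{q+1}(\ell,M)=0 .$$
Together with (4), this yields surjections
$$\rho_\ell:H^q(K\ell,M)\to H^d(\ell,N\otimes\Pi)$$
which commute with corestriction.

Let $L/\mathfrak c$ be a finite extension trivializing $M$ and $\mu_n$. Since $q\in\{1,2\}$, every class in $H^q(KL,M)$ is decomposable, by Kummer theory or by Merkurjev–Suslin. Corestriction from $L$ is onto $H^q(\mathfrak c,M)$, because $\operatorname{cd}_p\mathfrak c\le q$. It is also onto $H^d(\mathfrak c,N\otimes U)$, by (4) applied to the kernel $N'$ of $\operatorname{Ind}_L^{\mathfrak c}N\to N$.

It follows that $\ker\rho_{\mathfrak c}$ consists of corestrictions from $KL$, hence of decomposable classes. It remains to show that the decomposable classes surject under $\rho_{\mathfrak c}$.

**(2.3.4) Conclusion.** Since $\Pi$ is a permutation module, $H^d(\mathfrak c,N\otimes\Pi)$ is generated by classes $\operatorname{Cor}_{\ell/\mathfrak c}(\beta\cup e)$, with $\beta\in H^d(\ell,N)$ and $e\in\Pi^{G_\ell}$. By Hilbert 90, $V^{G_\ell}=(K\ell)^\times/\ell^\times$. If $e$ lifts to some $a\in(K\ell)^\times$, then $\beta\cup e=\pm\rho_\ell((a)\cup\beta)$.

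When $d=0$, such a lift exists by (3), and the proof is complete.

When $d=1$, we may assume $\Pi\neq0$, so that $\ell$ is finite over $k$. Apply (2.2) with a Galois extension $L/\ell$ trivializing $N$ and $\mu_{4n}$. By (3), $e$ lifts over $\bigcup\ell_j$, hence over some $\ell_j$. Write
$$\beta=\operatorname{Cor}_{\ell_j/\ell}\beta'+\operatorname{Cor}_{L/\ell}\beta''.$$
The class $\beta'\cup e$ comes from a decomposable class because $e$ lifts over $\ell_j$. So does $\beta''\cup e$, because $\rho_L$ is onto and all of its source is decomposable. $\square$

## 3. Differentials, traces and norms

**(3.1) Two known facts.**

**(3.1.1)** *The field $k$ is perfectoid if and only if $\Omega_{\bar k^\circ/k^\circ}=0$* [GR, §6.6, especially Prop. 6.6.6].

**(3.1.2)** *The map $\mu_{p^\infty}\otimes\bar k^\circ\to\Omega_{\bar k^\circ/\mathbb Z_p}$, $\zeta\otimes y\mapsto y\,d\log\zeta$, has kernel killed by $p$. Its image is the $p$-primary torsion submodule.*

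For $\bar k=\overline{\mathbb Q}_p$ this is Fontaine's theorem [Fo, Th. 1]. The general case follows from the transitivity sequence for $\mathbb Z_p\to\overline{\mathbb Z}_p\to\bar k^\circ$. Indeed, the cotangent complex of $\bar k^\circ$ over $\overline{\mathbb Z}_p$ has $H_1=0$ and torsion-free $H_0$ [GR, 6.5.8, 6.5.20].

The next lemma is a form of the usual relation between differentials and the different.

**(3.2) Lemma.** *Let $L/K$ be a finite extension of complete valued fields over $\mathbb Q_p$, and let $r\geq0$. If $\operatorname{Tr}(L^\circ)\not\subset p^rK^\circ$, then $p^{r+2}\Omega_{L^\circ/K^\circ}=0$. In particular, $\Omega_{L^\circ/K^\circ}$ is always killed by a power of $p$.*

*Proof.* Take $y\in L^\circ$ with $|\operatorname{Tr}y|>|p|^r$. By rescaling a $|p|$-orthogonal basis, choose a $K$-basis $(e_i)$ of $L$ with
$$p^2L^\circ\subset\bigoplus K^\circ e_i\subset L^\circ.$$
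The dual basis for the trace form satisfies $|\operatorname{Tr}(e_i^*z)|\le|p|^{-2}$ for $z\in L^\circ$. If $p^{r+2}e_i^*$ were not integral, $z=y/(p^{r+2}e_i^*)$ would violate this bound.

The element $\sum e_i\otimes e_i^*$ is the separability idempotent. Its product with $p^{r+2}$ therefore lies in $L^\circ\otimes_{K^\circ}L^\circ$, kills the diagonal ideal $J$, and maps to $p^{r+2}$ under multiplication. So $p^{r+2}$ kills $J/J^2$. $\square$

**(3.3)** Let $\omega$ be a generator of the invariant differentials of $\mathcal E$. For a complete valued field $K\supset\mathbb Q_p$, invariance makes
$$\psi:\mathcal E(K)=\mathcal E(K^\circ)\to\Omega_{K^\circ/\mathbb Z_p},\qquad Q\mapsto Q^*\omega$$
a homomorphism. Let $\mathcal U=\operatorname{Spec}A$ be the complement of the zero section $O$.

**(3.4) Proposition.** *For every $j$ there is an integer $r$ with the following property. Suppose that $\mathcal U(K^\circ)\neq\emptyset$, and let $L/K$ be finite with $\operatorname{Tr}(L^\circ)\subset p^rK^\circ$. Then*
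$$\psi\bigl(\mathrm N_{L/K}\,\mathcal E(L)\bigr)\subset p^j\,\Omega_{K^\circ/\mathbb Z_p}.$$

*Proof.* **(3.4.1) The shape of $\omega$.** Let $C$ be the Cartier operator on $\Omega_{(A/p)/\mathbb F_p}$. It lowers the order of the pole at $O$ whenever that order exceeds $1$. A form with at most a simple pole at $O$ is regular, by the residue theorem. Regular forms are killed by $C$, by supersingularity. So every form is killed by a power of $C$.

The kernel of $C$ consists of the exact forms, and $C(f^{pe-1}df)=f^{e-1}df$. By induction, the forms $f^{e-1}df$ with $e\geq1$ generate $\Omega_{A/\mathbb Z_p}$ additively modulo $p$, hence modulo $p^j$. Write
$$\omega\equiv\sum_\nu a_\nu f_\nu^{e_\nu-1}df_\nu\pmod{p^j},\qquad a_\nu\in\mathbb Z,\quad f_\nu\in A,$$
and set $r=j+\max e_\nu$.

**(3.4.2) Symmetric powers.** Let $b=[L:K]$, and let $\sigma:\operatorname{Sym}^b\mathcal U\to\mathcal E$ be the sum map. For $f\in A$ put $f_i=\operatorname{pr}_i^*f$ on $\mathcal U^b$. Let $s_l(f)$ and $h_l(f)$ be the elementary and complete symmetric polynomials in the $f_i$. The logarithmic differential of $\prod(1-f_iT)$ gives
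$$\sum_if_i^{e-1}df_i=\sum_{l=1}^e(-1)^{l-1}h_{e-l}(f)\,ds_l(f).$$
The form $\sigma^*\omega$ pulls back to $\sum\operatorname{pr}_i^*\omega$. So the congruence
$$\sigma^*\omega\equiv\sum_\nu a_\nu\sum_{l=1}^{e_\nu}(-1)^{l-1}h_{e_\nu-l}(f_\nu)\,ds_l(f_\nu)\pmod{p^j}\tag{5}$$
holds after pullback to $\mathcal U^b$.

Both $\mathcal U^b$ and $\operatorname{Sym}^b\mathcal U$ are smooth over $\mathbb Z_p$. The map between their integral special fibres is dominant and generically étale. So pullback of $1$-forms is injective modulo $p$, hence modulo $p^j$. Thus (5) holds on $\operatorname{Sym}^b\mathcal U$.

**(3.4.3) Evaluation.** Let $Q\in\mathcal U(L^\circ)$. Its conjugates define a $K^\circ$-point of $\operatorname{Sym}^b\mathcal U$, whose image under $\sigma$ is $\mathrm N_{L/K}Q$. At this point, Newton's identities give
$$l\,s_l(f)=\sum_{i=1}^l(-1)^{i-1}s_{l-i}(f)\operatorname{Tr}\bigl(f(Q)^i\bigr)\in p^rK^\circ .$$
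Every $s_l(f_\nu)$ occurring in (5) therefore takes its value in $p^jK^\circ$. Pulling back (5) proves the assertion for $Q$.

Finally, suppose that $Q\in\mathcal E(L)$ reduces to the origin. Write $Q=(Q+Q_0)-Q_0$ with $Q_0\in\mathcal U(K^\circ)$. Both terms lie in $\mathcal U(L^\circ)$. $\square$

## 4. A counterexample over every non-perfectoid field

*In (4.1)–(4.5), the field $k$ is not perfectoid.* By (3.1.1) and (3.2), $\Omega=\Omega_{\bar k^\circ/k^\circ}$ is a nonzero $p$-primary torsion module.

### The coefficients

**(4.1) Two units.** Choose $y\in\bar k^\circ$ with $d(y^{p^5})\ne0$ in $\Omega$. Then $p^5dy\neq0$. Let $i\ge5$ be maximal with $p^idy\ne0$, and put $\xi=p^iy$. Thus
$$\xi\in p^5\bar k^\circ,\qquad d\xi\ne0,\qquad p\,d\xi=0 .$$

As $\tau$ runs over the roots of unity of order prime to $p$, the elements $\tau\,d\xi$ are pairwise distinct. They therefore span an infinite-dimensional $\mathbb F_p$-space. The group $d\log\mu_{p^\infty}\subset\Omega$ has at most $p$ elements killed by $p$. So we can choose two such roots $\tau_1,\tau_2$ for which $\tau_1d\xi$ and $\tau_2d\xi$ are $\mathbb F_p$-independent modulo $d\log\mu_{p^\infty}$.

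Put $u_i=1+\tau_i\xi$ and $\lambda=-\tau_1u_2/(\tau_2u_1)$. Since $d\tau_i=0$, we have
$$d\log u_1+\lambda\,d\log u_2=0\quad\text{in }\Omega_{\bar k^\circ/\mathbb Z_p}.\tag{6}$$
In $\Omega$ we have $d\log u_i=\tau_id\xi$. Hence, for integers $a,b$ not both divisible by $p$,
$$d\log(\zeta u_1^au_2^b)\ne0\quad\text{in }\Omega,\ \text{ for all }\zeta\in\mu_{p^\infty}.\tag{7}$$
Let $k'$ be any finite extension of $k$ containing $\xi,\tau_1,\tau_2$.

**(4.2) The modules $N_m$.** For $m\geq1$, define $G_{k'}$-modules
$$\tilde N_m=\{(a,b,w)\in\mathbb Z^2\times(\bar k^\circ)^\times:\ w^{p^m}=u_1^au_2^b\},\qquad N_m=\tilde N_m/p^m\tilde N_m .$$
The first is an extension of $\mathbb Z^2$ by $\mu_{p^m}$. The second is an extension of $(\mathbb Z/p^m)^2$ by $\mu_{p^m}$. Let $\phi:N_m\to\mathbb Z/p^m$ be the equivariant map $(a,b,w)\mapsto a$.

Part (a) of the next lemma is a finite-level use of the Faltings extension; see [He, §3] for that extension over general valuation rings.

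**(4.3) Lemma.**

- *(a) There is a $G_{k'}$-invariant element $\theta\in N_m\otimes\bar k^\circ$ with $\phi(\theta)=p^2$.*
- *(b) Let $j\le m$, and let $L/k'$ be finite. If some $\beta\in H^0(L,N_m)$ has $\phi(\beta)\not\equiv0\pmod{p^j}$, then $p^{m-j}\Omega_{L^\circ/k^\circ}\ne0$.*

*Proof.* (a) Consider the equivariant map
$$\delta:\tilde N_m\otimes\bar k^\circ\to\Omega_{\bar k^\circ/\mathbb Z_p},\qquad(a,b,w)\otimes y\mapsto y\,d\log w .$$
Let $e_1,e_2\in\tilde N_m$ lift the basis of $\mathbb Z^2$, and put $v=e_1\otimes1+e_2\otimes\lambda$. By (6), $p^m\delta(v)=0$. By (3.1.2), $\delta(v)$ comes from an element of $\mu_{p^\infty}\otimes\bar k^\circ$ killed by $p^{m+1}$. So $\delta(pv)=\delta(z)$ for some $z\in\mu_{p^m}\otimes\bar k^\circ$.

The element $\theta'=pv-z$ lies in $\ker\delta$, and its image $(p,p\lambda)$ in $\mathbb Z^2\otimes\bar k^\circ$ is invariant. For $g\in G_{k'}$, the difference $g\theta'-\theta'$ thus lies in $\ker\delta\cap(\mu_{p^m}\otimes\bar k^\circ)$. This group is killed by $p$. Take for $\theta$ the class of $p\theta'$.

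(b) Let $(a,b,w)$ represent $\beta$. Since $\mu_{p^m}$ injects into $N_m$, invariance of $\beta$ gives $w\in L$. Write $(a,b)=p^s(a',b')$ with $a',b'$ not both divisible by $p$. Then $s<j$, and
$$w^{p^{m-s}}=\zeta u_1^{a'}u_2^{b'}$$
for some $\zeta\in\mu_{p^s}$. By (7), $p^{m-s}d\log w\neq0$. $\square$

### A locally trivial class

**(4.4) Proposition.** *Let $\mathcal X$ be a smooth projective $k$-curve. Let $D\subset\mathcal X^{an}$ be an open subset identified with the open unit $k$-disc by a coordinate $t$. Let $O,P\in\mathcal X(k')$ be the points $t=0$ and $t=\xi$. Suppose that $\operatorname{Ker}^1(\mathcal X,M)=0$ for every finite $p$-primary $M$.*

*Then for every $m$ there are finitely many closed points $z$ of $\mathcal X_{k'}$, and elements $\beta_z\in H^0(k'(z),N_m)$, such that*
$$[P]-[O]=\sum_z\phi(\beta_z)\,[z]\quad\text{in }\operatorname{Pic}(\mathcal X_{k'})/p^m .\tag{8}$$

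*Proof.* Work over $k'$. Cover the analytic curve by $D$ and the complement of the closed disc $\{|t|\le|p|\}$. Their intersection is the annulus $Y=\{|p|<|t|<1\}$. The line bundle $\mathcal O(P-O)$ is given, up to inversion, by the cocycle $1-\xi/t$ on $Y$. Since $|\xi/t|<|p|^4$ on $Y$, we can write
$$1-\xi/t=\exp(p^4f),\qquad f\in\mathcal O(Y),\quad|f|\le1 .$$

View the discrete Galois module $\bar k^\circ$ as an étale sheaf on $Y$. The rule $a\mapsto\exp(p^2af)$ defines a homomorphism from this sheaf to $\mathbb G_m$. Pull back the Kummer sequence along it to get
$$0\to\mu_{p^m}\to\mathcal G\to\bar k^\circ\to0 .$$
Since $\bar k^\circ$ is torsion-free, this sequence stays exact after tensoring with $N_m$. Let $\alpha\in H^1(Y,N_m(1))$ be the coboundary of $\theta$. Then $\phi(\alpha)$ is the coboundary of $p^2$, which is the Kummer class of $1-\xi/t$.

Let $c\in H^2(\mathcal X_{k'},N_m(1))$ be the Mayer–Vietoris boundary of $\alpha$. It vanishes on both open sets, so it is locally trivial. Moreover $\phi(c)=\pm c_1(P-O)$.

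By the hypothesis and Shapiro's lemma, $c$ is generically trivial, so it has the form (1). Apply $\phi$, and use the injectivity of $c_1:\operatorname{Pic}(\mathcal X_{k'})/p^m\to H^2(\mathcal X_{k'},\mu_{p^m})$. This gives (8), after changing the signs of the $\beta_z$ if necessary. $\square$

**(4.5) Theorem.** *There is a finite $p$-primary Galois module $M$ over $k$ with $\operatorname{Ker}^1(E,M)\ne0$.*

*Proof.* Suppose not. Let $t$ be the standard local parameter along the zero section of $\mathcal E$, and let $D$ be the residue disc of the origin. Choose $k'$ large enough that $\mathcal U(k'^\circ)\ne\emptyset$. Write $\bar\psi:E(k')\to\Omega_{k'^\circ/k^\circ}$ for the map induced by $\psi$.

Near the origin, $\omega$ is a unit times $dt$. So $\bar\psi(P)$ is a unit times $d\xi$, and **$\bar\psi(P)\neq0$**.

Choose $j$ with $p^j\Omega_{k'^\circ/k^\circ}=0$. Take $r$ as in (3.4), and put $m=r+2j+2$. Applying the sum map $\operatorname{Pic}E_{k'}\to E(k')$ to (8) gives
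$$\bar\psi(P)=\sum_z\phi(\beta_z)\,\bar\psi\bigl(\mathrm N_{k'(z)/k'}Q_z\bigr).$$

The terms with $p^j\mid\phi(\beta_z)$ vanish. Consider any other term, and put $L=k'(z)$. By (4.3)(b), $p^{m-j}$ does not kill $\Omega_{L^\circ/k^\circ}$. The exact sequence
$$L^\circ\otimes_{k'^\circ}\Omega_{k'^\circ/k^\circ}\to\Omega_{L^\circ/k^\circ}\to\Omega_{L^\circ/k'^\circ}\to0$$
shows that $p^{m-2j}=p^{r+2}$ does not kill $\Omega_{L^\circ/k'^\circ}$. By (3.2), $\operatorname{Tr}(L^\circ)\subset p^rk'^\circ$. By (3.4), this term vanishes too.

So $\bar\psi(P)=0$, a contradiction. $\square$

### Proofs of Theorems A, B(1) and B(3)

**(4.6)** In Theorem A, (a) implies (b) by (2.3). For (b) ⇒ (c), split $M$ into its $p$-primary and prime-to-$p$ parts. The prime-to-$p$ part is covered by [Du, Th. 6.4], and the $p$-primary part by (b) and (1.6). Next, (c) implies (d) because $E$ has good reduction. Finally, (d) implies (a) by (4.5).

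Theorem B(1) is the case $d=1$ of (2.3).

In Theorem B(3), every finite extension $L$ of $k$ has cohomological dimension at most $1$. So every class in $H^1(L,M)$ is a corestriction from a field trivializing $M$ and $\mu_n$, and is decomposable. The hypothesis of (ii) therefore holds for $q=1$ and every $M$. Its conclusion fails by (4.5). $\square$

## 5. Example: curves over a $p$-adic field

**(5.1)** We prove Theorem B(2). By (1.1) we may replace $k$ by finite extensions. So assume that $\mathcal X$ has a rational point $O$ and a semistable model $\mathfrak X$, with geometric special fibre $\mathfrak X_{\bar s}$. There are two cases.

**(5.2) The case $H^1(\mathfrak X_{\bar s},\mathbb Z/p)=0$.** The special fibre is then a tree of curves of $p$-rank zero. So the Jacobian $J$ has good reduction of $p$-rank zero.

Suppose that $\operatorname{Ker}^1(\mathcal X,M)=0$ for all $p$-primary $M$. Apply (4.4) to a disc centred at $O$, small enough that $[P]-[O]$ lies in the formal group $\hat J(k')$. This class is nonzero because the genus is positive. So it lies outside $p^jJ(k')$ for some $j$.

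Let $\Lambda=\varprojlim N_m$, for the surjective transition maps $(a,b,w)\mapsto(a,b,w^p)$. Take $\beta=(\beta_m)\in\Lambda$ with $\phi(\beta)\notin p^j\mathbb Z_p$, and let $L_m$ be the field of definition of $\beta_m$ over $k'$. By (4.3)(b), the differents of the $L_m$ are unbounded. So $L_\infty=\bigcup L_m$ is deeply ramified [CG, §2].

By [CG, §3], a commutative formal group has no higher cohomology over such a field, so $H^1(L_\infty,\hat J(\bar k))=0$. The quotient $J(\bar k)/\hat J(\bar k)$ is torsion prime to $p$. Hence the finite group $H^1(k',J)[p^j]$ dies over some $L_m$. By Tate duality,
$$\mathrm N_{L_m/k'}J(L_m)\subset p^jJ(k').$$

The set of these $\beta$ is compact, so a single $m\ge j$ works for all of them. Take (8) for that $m$, and project it to $J(k')/p^j$ by subtracting multiples of $[O]$. Every term on the right vanishes. This contradicts the choice of $j$.

**(5.3) The case $H^1(\mathfrak X_{\bar s},\mathbb Z/p)\neq0$.** The special fibre is reduced, so this group injects into $H^1(\mathcal X_{\bar k},\mathbb Z/p)$. After enlarging $k$, proper base change and Poincaré duality provide classes
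$$\chi\in H^1(\mathfrak X,\mathbb Z/p),\qquad\chi'\in H^1(\mathcal X,\mu_p),\qquad\deg(\chi\cup\chi')=1 .$$
The value $\chi(x)$ is an unramified character for every $x\in X$.

We may also assume $\mu_p\subset k$. Let $\varpi$ be a uniformizer. Then $L=k(\varpi^{1/p},(1+\varpi)^{1/p})$ is totally ramified over $k$, with group $G=(\mathbb Z/p)^2$.

**(5.3.1) An indecomposable class.** The following module is modelled on the classical example of non-trivial R-equivalence on a biquadratic norm-one torus. Define $N$ by the diagonal embedding
$$0\to\mathbb F_p\to\bigoplus_{|H|=p}\mathbb F_p[G/H]\to N\to0,$$
and put $M=N(1)$.

For every finite $\ell/k$, the coboundary $H^0(\ell,N)\to H^1(\ell,\mathbb F_p)$ is zero. Indeed, if $G_\ell$ has proper image in $G$, the sequence splits over $\ell$. Otherwise, a character of $G_\ell$ which vanishes on the preimages of all the $H$ is trivial.

So the coboundary $H^1(k,M)\to H^2(k,\mu_p)=\mathbb Z/p$ kills the decomposable classes. It is onto, because $\operatorname{Br}(k)[p]$ dies in every extension of degree $p$. Hence there is a class $\alpha\in H^1(k,M)$ which is not decomposable.

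Since $\operatorname{cd}k^{nr}\le1$, the restriction of $\alpha$ to $k^{nr}$ is the corestriction of an element of $N\otimes(L\otimes_kk^{nr})^\times$. Modulo $p$-th powers, $(L\otimes_kk^{nr})^\times$ is generated by a uniformizer of $L$ and the principal units. The uniformizer contributes the restriction of a decomposable class over $k$. Subtracting that class, we may assume that $\alpha_{|k^{nr}}$ comes from principal units.

**(5.3.2) The class $\alpha\cup\chi$ is locally trivial.** Let $K=\mathcal H(x)$ and $\Gamma=\operatorname{Gal}(K^{nr}/K)$. Then $\operatorname{cd}_p\Gamma\le1$. Put $U'=1+(L\otimes_kK^{nr})^{\circ\circ}$.

By (2.1), $U'$ has no higher $\Gamma$-cohomology. So $H^1(\Gamma,U'/p)$ embeds in $H^3(\Gamma,U'[p])=0$. Let $B$ be the image of the corestriction $N\otimes U'\to H^1(K^{nr},M)$. As a $\Gamma$-module, $B$ is a quotient of a sum of copies of $U'/p$. Hence $H^1(\Gamma,B)=0$.

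Now $\alpha_{|K^{nr}}$ lies in $B^\Gamma$, and $\chi(x)$ lies in $H^1(\Gamma,\mathbb Z/p)$. By Hochschild–Serre, $(\alpha\cup\chi)(x)$ lies in the image of
$$H^1(\Gamma,B)\to H^1\bigl(\Gamma,H^1(K^{nr},M)\bigr)\subset H^2(K,M).$$
It is therefore zero.

**(5.3.3) It is not generically trivial.** Let $f:\mathcal X\to\operatorname{Spec}k$ be the structure map. Consider
$$H^2(\mathcal X,M)\to H^1(k,M),\qquad h\mapsto f_*(h\cup\chi').$$
This map sends $\alpha\cup\chi$ to $\alpha$. It sends a class of the form (1) to $\sum_z\operatorname{Cor}_{k(z)/k}(\chi'(z)\cup\beta_z)$, which is decomposable. So $\alpha\cup\chi$ is nonzero in $\operatorname{Ker}^1(\mathcal X,M)$. This completes the proof of Theorem B. $\square$

**(5.4) Remark.** The genus hypothesis cannot be dropped. On $\mathbb P^1$, a class which vanishes at one rational point has the form $c_1(\mathcal O(1))\cup\beta$, so it is generically trivial.

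## 6. Torsors under tori

The vanishing theorem of [CT+] concerns tori defined over the valuation ring. The following corollary shows that it does not extend to all tori over $k$, even for curves with good reduction.

**(6.1) Corollary.** *Suppose either that $k$ is not perfectoid and $\mathcal X=E$, or that $k$ and $\mathcal X$ are as in Theorem B(2). Then there are a $k$-torus $T$ and a non-trivial $T$-torsor over $F=k(\mathcal X)$ with the following property. The torsor has a point over the completion of $F$ at every closed point of $\mathcal X$, and at every absolute value extending that of $k$.*

*Proof.* Let $c\in H^2(\mathcal X,M)$ be locally trivial and not generically trivial. Embed $M$ in a quasi-trivial $k$-torus $S$, and put $T=S/M$. For every field $K\supset k$ there is an exact sequence
$$0\to H^1(K,T)\to H^2(K,M)\to H^2(K,S).$$
By Shapiro's lemma and Kummer theory, $I^1(K,S[n])=0$ for every $K$. By Theorem C, the image of $c$ in $H^2(F,S[n])$ is zero. So $c_F$ comes from a nonzero element of $H^1(F,T)$.

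The completions at absolute values extending that of $k$ are the fields $\mathcal H(x)$ with $x$ non-rigid, and $c$ vanishes over them. At a closed point $z$, the class $c$ is unramified with $c(z)=0$, so it vanishes over that completion too. The injectivity of $H^1(K,T)\to H^2(K,M)$ finishes the proof. $\square$
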